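\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Instability Cascades of Gap Solitons under Feshbach Resonance Management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove instability of large-amplitude gap solitons in the cubic-quintic coupled-mode equations that model a Bose-Einstein condensate with a rapidly modulated scattering length in a weak optical lattice. For zero mean scattering length, we find a real unstable eigenvalue above an explicit frequency. For positive mean scattering length, we treat all weak management and, apart from a discrete set of strengths, all strong management. In these cases the number of complex unstable eigenvalues grows at least logarithmically as the frequency approaches the upper band edge. The limiting algebraic soliton has infinitely many of them, and they accumulate geometrically at an embedded threshold with a ratio that is independent of the parameters. The result includes the classical Kerr gap solitons. All of these spectral instabilities imply orbital instability.
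\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) in an optical lattice can form localized states even when its atoms repel each other. The frequencies of these gap solitons lie between the spectral bands of the lattice \cite{eiermann}. A magnetic field near a Feshbach resonance gives further control over such states, because it allows one to modulate the scattering length in time \cite{FRM,hamavg}. It is natural to ask how this management affects their stability.

Porter, Chugunova, and Pelinovsky \cite{PCP} reduced this question to a coupled-mode system. Its cubic terms come from the mean scattering length and its quintic terms come from the modulation. For zero mean, they found exact solitons at every frequency $\Omega$ in the gap $(-1,1)$ and computed the limiting power at $\Omega=-1$. Their numerical computations indicate stability for $\Omega<0$ and one quartet of complex eigenvalues for $\Omega>0$.

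Without management, the system is the standard model of Kerr gratings \cite{CJ,AW}. Barashenkov, Pelinovsky, and Zemlyanaya \cite{BPZ} discovered a cascade of oscillatory instabilities of its solitons by perturbation theory and numerical computation; see also \cite{DG}. Computations for pure self-phase modulation later displayed three quartets near the band edge \cite{CP}. In Ref.~\cite{PSK}, such instabilities were related to modes that are guided by the soliton and resonate with the continuous spectrum.

Rigorous results are scarce, because the energy of a Dirac-type system is unbounded above and below. They concern the integrable massive Thirring model \cite{CPS}, edge bifurcations under small perturbations of that model \cite{KS}, small amplitudes \cite{CGG,BC19}, and nonlinearities concentrated at a point \cite{point}. There are also general restrictions on where eigenvalues can leave the imaginary axis \cite{BCS,BC16}. For large amplitudes far from integrability, the evidence for complex eigenvalues is numerical, as in the recent study \cite{JKC} of Thirring models with power nonlinearity. To our knowledge, oscillatory instability has not been proved for the physical Kerr coefficients, and it was not known whether the cascade ends.

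Here we prove that it does not end. For Kerr solitons, for all weak management, and for all strong management outside a discrete set, the number of complex quartets is at least
\begin{equation}
\frac{\tau}{2\pi}\ln\frac{1}{1-\Omega}-{\rm const}\,,\qquad \tau=\sqrt{13/12}\,, \label{count}
\end{equation}
as $\Omega\to1$, and it is infinite at $\Omega=1$ (Theorem \ref{thm2}). The mean scattering length must be positive, but it can be arbitrarily small. When the mean is exactly zero, we obtain a real unstable eigenvalue, not reported in Ref.~\cite{PCP}, for all solitons above an explicit power (Theorem \ref{thm1}).

The mechanism resembles the Efimov effect \cite{efimov} with losses \cite{BH}. The tail of the algebraic soliton creates an attractive inverse-square potential, and its core acts as a partially absorbing wall. The spectrum of the corresponding scalar model is known \cite{DR}. Our task is to derive that model from the linearized system and, above all, to bound the reflection coefficient of the core from both sides without a small parameter.

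We first simplify the linearized equations and treat zero mean scattering length. We then estimate the reflection coefficient, construct the complex eigenvalues, and deduce nonlinear instability.

\section{Coupled-mode Equations}

We take as our model the normalized system of Ref.~\cite{PCP},
\begin{align}
i(A_T+A_X)+B&=\gamma_0(|A|^2+2|B|^2)A+\sigma^2(2|A|^2+|B|^2)|B|^2A\,,\notag\\
i(B_T-B_X)+A&=\gamma_0(2|A|^2+|B|^2)B+\sigma^2(|A|^2+2|B|^2)|A|^2B\,. \label{cme}
\end{align}
Here $A$ and $B$ are the envelopes of two counter-propagating waves, $\gamma_0\ge0$ is proportional to the mean scattering length, and $\sigma\ge0$ measures the management. We assume that $\gamma_0$ and $\sigma$ are not both zero.

With $\rho=|A|^2+|B|^2$ and $j=|A|^2-|B|^2$, the right-hand sides are $\partial_{\bar A}W$ and $\partial_{\bar B}W$, where
\[
W=\rho F(\rho)-\tfrac14(\gamma_0+\sigma^2\rho)j^2\,,\qquad F=F_1+F_2\,,\qquad F_1=\tfrac34\gamma_0\rho\,,\qquad F_2=\tfrac14\sigma^2\rho^2\,.
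\]
For $\gamma_0>0$, we measure the relative strength of the management by
\[
\Lambda=\frac{4\sqrt2\,\sigma}{3\gamma_0}\,.
\]
Throughout, ``weak'' and ``strong'' mean small and large $\Lambda$. The letter $C$ denotes constants that may change from line to line.

\section{Gap Solitons}

Standing solitons have the form $(A,B)=\sqrt{\rho/2}\,(e^{-i\Theta/2},e^{i\Theta/2})e^{-i\Omega T}$. We write
\[
S=\sin\Theta\,,\quad c=\cos\Theta\,,\quad q=F(\rho)\,,\quad h=\rho F'(\rho)=F_1+2F_2\,,\quad \beta=\sqrt{1-\Omega^2}\,.
\]
Substitution into (\ref{cme}) shows that the profile is given by
\begin{equation}
q=\Omega+c\,,\qquad \Theta'=2h\,,\qquad \rho'=-2S\rho\,,\qquad \Theta(0)=0\,. \label{profile}
\end{equation}
The first relation determines $\rho$ from $\Theta$, and the third follows from the first two. Since $q\le h\le2q$, the odd function $\Theta$ increases to $\arccos(-\Omega)$. The soliton decays exponentially for $|\Omega|<1$.

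We will need its tail for $\gamma_0>0$ and $\Omega\le1$ close to $1$. The function $g=q^{-1/2}$ satisfies
\[
g'=(h/q)\,(\beta^2g^2+2\Omega-q)^{1/2}\quad (X>0)\,,\qquad h/q=1+O(q)\,.
\]
Beyond a fixed point we have $q\le1/2$ and hence $g'\ge1$, so $q\le CX^{-2}$. The bound $g'\le C(1+\beta g)$ gives $g\le CX$ for $1\le X\le1/\beta$. Integrating once more gives $g=\sqrt2X+O(1+\beta^2X^3)$ on that interval. Thus, uniformly for $X\ge1$,
\begin{equation}
q=\frac1{2X^2}+O\big(X^{-3}+\min\{\beta^2,X^{-2}\}\big)\,,\qquad F_2=O(X^{-4})\,,\qquad \cos^2\frac\Theta2=O(X^{-2}+\beta^2)\,. \label{tail}
\end{equation}
In particular, $\Omega=1$ gives an algebraic soliton that belongs to $H^1$.

\subsection{Linearization}

We perturb the soliton by setting
\[
A=e^{-i\Omega T-i\Theta/2}\big(\sqrt{\rho/2}+a_1\big)\,,\qquad B=e^{-i\Omega T+i\Theta/2}\big(\sqrt{\rho/2}+a_2\big)\,,\qquad a_1\pm a_2=\hat R_\pm+i\hat I_\pm\,.
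\]
To first order,
\[
i(\partial_T\pm\partial_X)a_{1,2}-c\,a_{1,2}+e^{\pm i\Theta}a_{2,1}=\rho\,(W_{\rho\rho}\hat R_+\pm W_{jj}\hat R_-)\,.
\]
Let
\[
n=4F_2\,,\qquad m=\tfrac83F_1+4F_2\,,
\]
so that $2\rho W_{\rho\rho}=n+4h$ and $2\rho W_{jj}=m-4h$. Separating real and imaginary parts and replacing $\partial_T$ by $\lambda$ yields
\begin{align}
\lambda\hat R_++(\partial_X-S)\hat R_-&=0\,, & \lambda\hat I_++(\partial_X-S)\hat I_-&=-(n+4h)\hat R_+\,,\notag\\
\lambda\hat R_-+(\partial_X+S)\hat R_+&=2c\hat I_-\,, & \lambda\hat I_-+(\partial_X+S)\hat I_+&=-(2c+m-4h)\hat R_-\,. \label{lin}
\end{align}
We call $\lambda$ an eigenvalue if (\ref{lin}) has a nonzero solution in $L^2(\mathbb R)$, and we call it unstable if $\Re\lambda>0$. The set of eigenvalues is invariant under $\lambda\mapsto-\lambda$ and $\lambda\mapsto\bar\lambda$.

The terms containing $h$ can be removed. For $\lambda\ne0$, put
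\begin{equation}
\hat R_-=R_-\,,\quad \hat R_+=R_++\frac{2S}\lambda R_-\,,\quad \hat I_-=I_-+\frac{2h}\lambda R_-\,,\quad \hat I_+=I_++\frac2\lambda(SI_--hR_+)\,. \label{conj}
\end{equation}
This map and its inverse are bounded. Direct substitution, using $S'=2hc$ and $h'=-(2h+n)S$, turns (\ref{lin}) into
\begin{align}
\lambda R_++(\partial_X+S)R_-&=0\,, & \lambda I_++(\partial_X+S)I_-&=-nR_+\,,\notag\\
\lambda R_-+(\partial_X-S)R_+&=2cI_-\,, & \lambda I_-+(\partial_X-S)I_+&=-(2c+m)R_-\,. \label{mirror}
\end{align}
The two systems therefore have the same nonzero eigenvalues. Equation (\ref{conj}) is a coupled-mode analogue of the conjugation identities for Schr\"odinger solitons in Refs.~\cite{CGNT,martel}.

\subsection{Zero mean scattering length}

We look for real eigenvalues by comparing the signs of an Evans function at zero and at infinity, in the manner of Ref.~\cite{PW}. Let $|\Omega|<1$ and $\lambda\ge0$. For real solutions of (\ref{mirror}), set $w_\pm=R_\pm+iI_\pm$. The limiting system at $X=+\infty$ is
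\[
w_-'=-\beta w_--\lambda w_+\,,\qquad w_+'=\beta w_+-(\lambda-2i\Omega)w_-\,.
\]
Its exponents $\pm(\beta^2+\lambda^2-2i\Omega\lambda)^{1/2}$ have nonzero real parts, and $w_-\neq0$ on its decaying mode. The real solutions of (\ref{mirror}) that decay at $+\infty$ thus form a plane that depends continuously on $\lambda$. We choose a continuous basis for which the determinant of the components $(R_-,I_-)$ is positive at large $X$. Let $D(\lambda)$ be the determinant of the components $(R_+,I_+)$ at $X=0$. A zero of $D$ gives an eigenfunction with $R_+,I_+$ odd and $R_-,I_-$ even.

For large $\lambda$, every nonzero solution satisfies
\[
\big(\Re w_+\bar w_-\big)'\le-(\lambda-C)(|w_+|^2+|w_-|^2)<0\,.
\]
Hence $\Re w_+\bar w_->0$ on decaying solutions, and no convex combination of $w_+$ and $w_-$ vanishes at any $X\ge0$. The two determinants then have the same constant sign, so $D(\lambda)>0$.

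At $\lambda=0$ the system splits. The first basis vector is
\[
R_-=\sqrt\rho\,,\qquad I_+=\rho^{-1/2}\int_X^\infty(2c+m)\rho\,dX\,,\qquad R_+=I_-=0\,.
\]
The second has $R_-=I_+=0$ and $I_-/\sqrt\rho\to1$. Its Wronskian with the growing solution $(R_+,I_-)=(S,h)/\sqrt\rho$ is $(hR_+-SI_-)/\sqrt\rho=-\beta$. This determines $R_+(0)$, and we obtain
\begin{equation}
D(0)=-\frac{\beta M}{h(0)}\,,\qquad M=-\int_{-\infty}^\infty\Big(c+\frac m2\Big)\rho\,dX\,. \label{mass}
\end{equation}
Consequently, there is a positive eigenvalue whenever $M>0$. The condition $M=0$ plays the role of the energy-vanishing condition of Ref.~\cite{BCS}, which was derived for Lorentz-invariant models.

Now let $\gamma_0=0$. Then $\rho=2\sqrt q/\sigma$, $dX=d\Theta/(4q)$, and $c+m/2=3q-\Omega$. Put $\mu=(1+\Omega)/2$ and substitute $\sin(\Theta/2)=\sqrt\mu\sin\vartheta$. This gives
\[
P=\int\rho\,dX=\frac{\sqrt2}\sigma K\,,\qquad \int\rho q\,dX=\frac{2\sqrt2}\sigma\,[E-(1-\mu)K]\,,\qquad M=\frac{\sqrt2}\sigma\,[(5-4\mu)K-6E]\,,
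\]
where $K$ and $E$ are the complete elliptic integrals with parameter $\mu$. The power $P$ increases strictly from the threshold $P_0=\pi/(\sigma\sqrt2)$ of Ref.~\cite{PCP} to infinity.

Write $K=\sum_lK_l\mu^l$. Then $K_l>0$, $E=\sum_lK_l\mu^l/(1-2l)$, and $K_{l-1}=[2l/(2l-1)]^2K_l$. Therefore
\[
(5-4\mu)K-6E=\sum_{l\ge0}K_l\Big[1-\frac2{2l-1}-\frac4{(2l-1)^2}\Big]\mu^l\,.
\]
The coefficients are negative for $l\le2$ and positive for $l\ge3$. Thus $\mu^{-5/2}M$ increases strictly on $(0,1)$, from $-\infty$ to $+\infty$. We have proved the following.

\begin{theorem}\label{thm1}
Let $\gamma_0=0$. The equation $(3-2\Omega)K=6E$ has exactly one root $\Omega_c$ in $(-1,1)$. Every gap soliton with $\Omega_c<\Omega<1$ has a positive eigenvalue.
\end{theorem}

The standard expansions of $K$ and $E$ at $\mu=1$ give $1-\Omega_c\approx32e^{-12}$. The interval is narrow in frequency, but it contains all powers above approximately $3.8P_0$.

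\section{Reflection at the Embedded Threshold}

From now on, $\gamma_0>0$. We set $\lambda=-i\nu$ and introduce
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad {\bf e}=\Big(\cos\frac\Theta2,\sin\frac\Theta2\Big)\,,
\]
\[
y=(R_++iI_+){\bf e}+(I_--iR_-)J{\bf e}\,,\qquad z=(R_+-iI_+){\bf e}+(I_-+iR_-)J{\bf e}\,.
\]
Because ${\bf e}'=hJ{\bf e}$ and $h-c=\Omega+F_2$, system (\ref{mirror}) becomes
\begin{align}
y'&=[(\Omega+\nu+F_2)J+\Sigma]\,y+mf\,{\bf e}-np\,J{\bf e}\,, & p&=\tfrac12{\bf e}\cdot(y+z)\,,\notag\\
z'&=[(\Omega-\nu+F_2)J+\Sigma]\,z-mf\,{\bf e}-np\,J{\bf e}\,, & f&=\tfrac12J{\bf e}\cdot(y-z)\,. \label{yz}
\end{align}
For any two solutions, $\det(y,\tilde y)+\det(z,\tilde z)$ is constant. We call a solution symmetric if $y_2(0)=z_2(0)=0$. In that case $y_1,z_1$ are even and $y_2,z_2$ are odd. The constant vanishes for any two symmetric solutions.

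\subsection{The reflection coefficient}

In the rest of this section, $\Omega=1$ and $\nu=2$. We use the variable $\xi=\tan(\Theta/2)$, for which
\[
q=\frac2{1+\xi^2}\,,\qquad \delta\equiv\frac{F_1}h=\Big(1+\frac{\Lambda^2}{1+\xi^2}\Big)^{-1/2}\,,\qquad \frac{F_2}h=\frac{1-\delta}2\,,\qquad \frac{dX}{d\xi}=\frac q{2h}=\frac{1+\delta}4\,.
\]
Note that $\xi-2X$ has a finite limit. In this variable, the coefficients of (\ref{yz}) are affine in $\delta$. With $v=(\xi^{-1/2}z_1,\xi^{1/2}z_2)$ and ${\bf u}=(y,v)$, we have for $\xi\ge1$
\begin{equation}
y_\xi=\frac{1+\delta}2\,(-y_2,2y_1)+O(\xi^{-3/2}){\bf u}\,,\qquad v_\xi=\frac{N_\delta}\xi\,v+O(\xi^{-3/2}){\bf u}\,,\qquad N_\delta=\frac12\begin{pmatrix}-1&1+\delta\\-1-\frac53\delta&1\end{pmatrix}, \label{far}
\end{equation}
uniformly in $0\le\delta\le1$. The matrix $N_1$ has eigenvalues $\pm i\tau$, with $\tau$ as in (\ref{count}). By contrast, $N_0^2=0$, so the purely quintic model $\delta\equiv0$ is exactly a borderline case.

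The remainders are integrable and $1-\delta=O(\xi^{-2})$. Variation of constants therefore gives
\begin{equation}
y_1=\alpha_+e^{i\sqrt2\xi}+\alpha_-e^{-i\sqrt2\xi}+O(\xi^{-1/2})\,,\qquad z_1=\sqrt\xi\,\big(\zeta_+\xi^{i\tau}+\zeta_-\xi^{-i\tau}\big)+O(1)\,, \label{asym}
\end{equation}
and $(\alpha_\pm,\zeta_\pm)$ are linear coordinates on the space of solutions. Pairing a symmetric solution with its complex conjugate gives
\[
\sqrt2\,(|\alpha_+|^2-|\alpha_-|^2)=\tau\,(|\zeta_+|^2-|\zeta_-|^2)\,.
\]
There is a nonzero symmetric solution $\Phi$ with $\alpha_-=0$. The last identity shows that any such solution has $\zeta_+\neq0$, so $\Phi$ is unique up to a factor. We define its reflection coefficient by
\begin{equation}
r=\frac{\zeta_-}{\zeta_+}\,,\qquad\text{so that}\qquad 1-|r|^2=\frac{\sqrt2\,|\alpha_+|^2}{\tau\,|\zeta_+|^2}\,. \label{r}
\end{equation}
We show in Sec.~\ref{cascade} that a cascade occurs if
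\begin{equation}
e^{-\pi\tau}<|r|<1\,. \label{window}
\end{equation}
The next three subsections prove (\ref{window}) for $\Lambda=0$.

\subsection{Fourier representation}

For $\Lambda=0$, Eq.~(\ref{yz}) reads
\[
y_\xi=(-y_2,2y_1)+\chi\,(1,\xi)\,,\qquad z_\xi=(z_2,0)-\chi\,(1,\xi)\,,\qquad \chi=\frac43\,\frac{y_2-z_2-\xi(y_1-z_1)}{(1+\xi^2)^2}\,.
\]
Eliminating $y_2$ and $z_2$, with primes now denoting $\xi$-derivatives, we find
\[
y_1''+2y_1=\chi'-\xi\chi\,,\qquad z_1''=-\chi'-\xi\chi\,,\qquad (1+\xi^2)^2\chi=-\tfrac43\big[(y_1+z_1)'+\xi(y_1-z_1)\big]\,.
\]
For the solution $\Phi$, the function $\chi$ is odd and $O(\xi^{-5/2})$. Let $\varphi(k)=\int_0^\infty\chi\sin k\xi\,d\xi$. Transforming the three equations as tempered distributions gives, for $k>0$ and $k\ne\sqrt2$,
\begin{equation}
(1-\partial_k^2)^2\varphi=\tfrac43\big[(Y-Z)'+k(Y+Z)\big]\,,\qquad Y=\frac{\varphi'-k\varphi}{k^2-2}\,,\qquad Z=\frac{\varphi'+k\varphi}{k^2}\,. \label{fourier}
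\end{equation}
Equivalently, $\mathcal L\varphi=0$, where
\[
\mathcal L=(1-\partial_k^2)^2-\tfrac43(\partial_kU_1\partial_k+U_0)\,,\qquad U_1=\frac2{k^2(k^2-2)}\,,\qquad U_0=\frac{2(k^2+2)}{k^2(k^2-2)^2}\,.
\]
The Wronskian
\[
\mathcal W(\varphi,\psi)=\varphi'''\psi-\varphi''\psi'+\varphi'\psi''-\varphi\psi'''-\big(2+\tfrac43U_1\big)(\varphi'\psi-\varphi\psi')
\]
satisfies $\mathcal W'=\psi\mathcal L\varphi-\varphi\mathcal L\psi$. We record the behavior of $\varphi$ at the three singular points.

The point $k=0$ is regular singular, with exponents $0$, $3$, and $3/2\pm i\tau$. Each Frobenius solution is a power of $k$ times a series in $k^2$. We denote by $\psi$ the one that begins with $k^3$. By (\ref{asym}),
\[
\chi=\tfrac43\xi^{-5/2}(\zeta_+\xi^{i\tau}+\zeta_-\xi^{-i\tau})+O(\xi^{-3})\,,\qquad \int_0^\infty\xi\chi\,d\xi=z_2(0)-z_2(\infty)=0\,.
\]
We apply the formula $\int_0^\infty\xi^{a-1}(\sin k\xi-k\xi)\,d\xi=\Gamma(a)\sin(\pi a/2)k^{-a}$, valid for $-3<\Re a<-1$. It yields
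\begin{equation}
\varphi=c_1\zeta_+k^{3/2-i\tau}+\bar c_1\zeta_-k^{3/2+i\tau}+O(k^2)\,,\qquad c_1\neq0\,. \label{small}
\end{equation}
The exponent $0$ is absent, and letting $k\to0$ gives
\begin{equation}
\mathcal W(\varphi,\psi)=0\quad\text{on }(0,\sqrt2)\,. \label{orth}
\end{equation}

Next, the condition $\alpha_-=0$ determines how $\varphi$ passes $k=\sqrt2$. Consider (\ref{far}) in the quarter-plane $\Re\xi\ge\xi_0$, $\Im\xi\ge0$, with $\xi_0$ large. In the variation-of-constants formula, integrate the $e^{i\sqrt2\xi}$ component along the segment from $\xi_0$ to $\xi$. Integrate the other three components horizontally from $+\infty$. All kernels are bounded, so the integral operator has norm $O(\xi_0^{-1/2})$ on bounded analytic functions. We obtain three independent bounded solutions with $\alpha_-=0$, and $\Phi$ is a combination of them.

For $k>0$, we may therefore evaluate $\int\chi e^{ik\xi}d\xi$ on the path from $0$ to $\xi_0$ to $\xi_0+i\infty$. This integral is analytic for $\Re k>0$. The integral $\int_0^\infty\chi e^{-ik\xi}d\xi$ is analytic for $\Im k<0$. Hence $\varphi$ is the continuous boundary value, on all of $k>0$, of a solution of (\ref{fourier}) that is analytic in the fourth quadrant.

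Finally, the substitution $\varphi=e^{-k}u$ gives
\begin{equation}
(\partial_k-2)^2u''=\tfrac43\,(U_1u''-Q_1u'+Q_0u)\,,\qquad Q_1=\frac{4(k^3+2k^2-2k-2)}{k^3(k^2-2)^2}\,,\qquad Q_0=\frac{4(k^3+2k^2-2)}{k^3(k^2-2)^2}\,. \label{ueq}
\end{equation}
The coefficients on the right are $O(k^{-4})$. We integrate horizontally from $+\infty$, using the Volterra kernel $[t-1+(t+1)e^{-2t}]/4$ at separation $t$. This produces a two-dimensional space of solutions for which $u$ is a linear function plus $O(|k|^{-1})$ in the closed fourth quadrant. The first three derivatives of the error are $O(|k|^{-2})$. All other solutions of (\ref{fourier}) grow exponentially on the positive axis. Since $\varphi$ is bounded, it belongs to this space.

\subsection{The lower bound}

On the ray $k=-is$, $s>0$, Eq.~(\ref{fourier}) has real coefficients. With primes denoting $s$-derivatives, it takes the form
\[
\vartheta=\eta''+\eta\,,\qquad \vartheta''+\vartheta=-\frac83\left[\Big(\frac{\eta'}{s^2(s^2+2)}\Big)'+\frac{(2-s^2)\,\eta}{s^2(s^2+2)^2}\right].
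\]
Let $\eta(s)=-i\psi(-is)=s^3+\dots$, which is real, and define
\[
\mathcal E=\eta'\vartheta'+\eta\vartheta-\frac{\vartheta^2}2+\frac43\,\frac{\eta'^2-\eta^2}{s^2(s^2+2)}\,.
\]
The first three terms have derivative $\eta'(\vartheta''+\vartheta)$. Using the equation, we obtain
\begin{equation}
\mathcal E'=\frac{16}3\,\frac{(s^2+1)(\eta'^2+\eta^2)-2s\eta\eta'}{s^3(s^2+2)^2}\,. \label{monotone}
\end{equation}
The numerator is positive definite and $\mathcal E(0^+)=0$, so $\mathcal E(\infty)>0$.

At infinity, we write $\eta\sim e^{-is}(\tilde a+\tilde bs)+{\rm c.c.}$ and $\varphi\sim e^{is}(a+bs)$. Substitution gives $\mathcal E(\infty)=-8[\Im(\tilde a\bar{\tilde b})+|\tilde b|^2]$. Therefore
\begin{equation}
\tilde b\ne0\,,\qquad \Im(\tilde a/\tilde b)<-1\,. \label{ratio}
\end{equation}

The bracket $\{\cdot,\cdot\}=i\mathcal W$ is constant along the ray. For solutions with the indicated behavior at $0$ and at $\infty$, respectively, its values are
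\[
\{s^{3/2+i\tau},s^{3/2-i\tau}\}=-\tfrac{20}3i\tau\,,\qquad \{e^{is}(a+bs),e^{-is}(\tilde a+\tilde bs)\}=4(a\tilde b-b\tilde a-ib\tilde b)\,.
\]
It vanishes on two solutions with the same exponential factor. Thus (\ref{orth}) and (\ref{ratio}) imply that $b\neq0$ and $a/b=\tilde a/\tilde b+i$. In particular, $\Im(a/b)<0$.

By (\ref{small}), the coefficients of $s^{3/2+i\tau}$ and $s^{3/2-i\tau}$ in $\varphi$ have moduli $|c_1\zeta_-|e^{\pi\tau/2}$ and $|c_1\zeta_+|e^{-\pi\tau/2}$. Evaluating $\{\varphi,\bar\varphi\}$ at both ends of the ray gives
\[
\tfrac53\tau|c_1|^2\big(e^{\pi\tau}|\zeta_-|^2-e^{-\pi\tau}|\zeta_+|^2\big)=|b|^2\,[1-2\Im(a/b)]>0\,.
\]
Hence $|r|>e^{-\pi\tau}$.

\subsection{The upper bound}

We return to real $k$ and put $x=k-\sqrt2$. To exclude $|r|=1$, we need estimates on both sides of $x=0$. By (\ref{fourier}), for any solution $\phi$ the pair $(\phi'',\phi'''-\frac43Y)$ solves a regular linear system with forcing $O(|x|^{-1})(|\phi|+|\phi'|)$. Gronwall's inequality then shows that $\phi$ and $\phi'$ have one-sided limits at $x=0$ and that
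\begin{equation}
\phi''=O(\ln|x|)\,,\qquad \phi'''=O(x^{-1})\,. \label{logs}
\end{equation}

{\it The interval $k>\sqrt2$.} Let $e^{-x}u(x)$ be a decaying solution. Set $M_1=\sup_{x>0}|u'|$ and $M_2=\int_0^\infty|u''|dx$, both of which are finite. We invert $(\partial_k-2)^2$ in (\ref{ueq}) with the kernel $te^{-2t}$ and exchange the order of integration. This gives
\[
M_2\le\frac43\int_0^\infty\omega\,\big[U_1|u''|+(Q_1+xQ_0)M_1+Q_0|u(0)|\big]dx\,,\qquad \omega(x)=\int_0^xte^{-2t}dt\,.
\]
The function $(k/\sqrt2)^3e^{-2x}$ is largest at $k=3/2$, where it is less than $1.01$. Comparing derivatives, we get $\omega\le1.01\,x^2/k^2$. We also have $x/k^3\le2/27$, $k^3+2k^2-2\le k(k+\sqrt2)^2$, and
\[
k(k-1)(k+\sqrt2)^2-\big[(1+x)(k^3+2k^2-2)-2k\big]=(3\sqrt2-4)k^3+2(k+1-\sqrt2)>0\,.
\]
It follows that
\[
\tfrac43\,\omega U_1\le0.05\,,\qquad \omega\,(Q_1+xQ_0)\le4.04\,\frac{k-1}{k^4}\,,\qquad \omega Q_0\le\frac{4.04}{k^4}\,.
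\]
Integration yields $0.95M_2\le0.72M_1+0.64|u(0)|$. Since $M_1\le|u'(0)|+M_2$, we conclude that
\begin{equation}
0.23\,M_1\le0.95\,|u'(0)|+0.64\,|u(0)|\,. \label{outer}
\end{equation}
A decaying solution is therefore determined by its value and derivative at $\sqrt2$. Because these solutions form a plane, both numbers can be prescribed. We extend $\psi$ to $k>\sqrt2$ as the decaying solution for which $\psi$ and $\psi'$ are continuous at $\sqrt2$.

{\it The interval $0<k<\sqrt2$.} With sums over odd $l\ge3$, write
\[
\psi=k^3\sum C_l\Big(\frac{k^2}2\Big)^{(l-3)/2}\,,\qquad \frac{\psi'-k\psi}{2-k^2}=\sum D_l\Big(\frac{k^2}2\Big)^{(l-1)/2}\,.
\]
Equation (\ref{fourier}) gives $D_l=D_{l-2}+lC_l-2C_{l-2}$ and
\[
l(l-3)\big[3(l-1)(l-2)+4\big]C_l=\big[12(l-2)(l-3)+8\big]C_{l-2}+4C_{l-4}-4(l-3)D_{l-2}-8D_{l-4}\,.
\]
The first values are exactly $C_3=1$, $D_3=3$, $C_5=0.14$, $D_5=1.7$, and $C_7=-12.48/2632$. We claim that, for $l\ge7$,
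\[
|C_l|\le\frac5{l(l-1)(l-2)}\,,\qquad |D_l|\le2\,.
\]
The first bound holds for $l=7$. If it holds up to $l$, then
\[
|D_l-1.42|\le\sum_{7\le i\le l}i|C_i|\le5\Big(\ln2-\frac7{12}\Big)<0.55\,,
\]
which gives the second. If $l\ge9$ and both bounds hold below $l$, the right-hand side of the recurrence has modulus at most $30+8(l-3)\le15(l-3)$. This gives the first bound at $l$ and proves the claim.

Hence $|\psi|\le1.22k^3$ on $(0,\sqrt2]$, $|\psi(\sqrt2)|\le3.5$, and $|\psi'(\sqrt2)|\le8.5$. For the extension $\psi=e^{-x}u$, we have $|u(0)|\le3.5$ and $|u'(0)|\le12$, so (\ref{outer}) gives $M_1\le60$. Using $e^{-\sqrt2}<1/4$, we arrive at
\begin{equation}
\int_0^\infty|\psi|\,\frac{e^{-k}}{k^3}\,dk\le1.22\,(1-e^{-\sqrt2})+\frac18\Big(\frac{3.5}{2\sqrt2}+60\cdot\frac2{27}\Big)<1.64\,. \label{bound}
\end{equation}

{\it Exclusion of $|r|=1$.} Suppose that $|r|=1$. Then $\alpha_+=\alpha_-=0$ by (\ref{r}), so $\Phi$ can be taken real. By Schwarz reflection, $\varphi$ is analytic at $\sqrt2$. Moreover, $\varphi'=k\varphi$ there, since otherwise $Y'$ would have an unbalanced double pole in (\ref{fourier}). The function $\varphi_0=(k-1)e^{-k}$ obeys the same condition at $\sqrt2$. The identity $(k-1)Q_0-Q_1=4/k^3$ shows that
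\[
\mathcal L\varphi_0=-\frac{16}3\,\frac{e^{-k}}{k^3}\,.
\]
By (\ref{outer}), $\varphi(\sqrt2)\ne0$. We can thus normalize $\varphi$ so that $\varphi-\varphi_0$ has a zero of order at least two at $\sqrt2$.

In view of (\ref{logs}), the one-sided limits of $\mathcal W(\psi,\varphi-\varphi_0)$ at $\sqrt2$ depend on $\psi$ only through $\psi(\sqrt2)$ and $\psi'(\sqrt2)$. They are therefore equal. The Wronskian $\mathcal W(\psi,\varphi)$ vanishes on the left by (\ref{orth}) and on the right by decay. Hence $\mathcal W(\psi,\varphi_0)$ is continuous. It tends to $-10$ as $k\to0$ and to $0$ as $k\to\infty$. Integrating its derivative, we find
\[
\int_0^\infty\psi\,\frac{e^{-k}}{k^3}\,dk=\frac{15}8\,,
\]
which contradicts (\ref{bound}). This proves (\ref{window}) for $\Lambda=0$.

\subsection{Weak and strong management}\label{management}

The function $\delta$ is analytic in $\Lambda^2$ near $[0,\infty)$, and $1-\delta=O(\xi^{-2})$ locally uniformly. The coordinates $(\alpha_\pm,\zeta_\pm)$ of a solution with fixed data at $X=0$ are therefore analytic in $\Lambda^2$. In particular, $r$ is continuous, and (\ref{window}) holds for all small $\Lambda$.

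We have $|r|=1$ exactly when the determinant of $(\alpha_+,\alpha_-)$ on the symmetric solutions vanishes. This analytic function is nonzero at $\Lambda=0$. Hence $|r|<1$ outside a set $\mathcal Z$ with no finite accumulation point. To treat strong management, it remains to show that $|r|\to1$ as $\Lambda\to\infty$.

For $\xi\ge1$, we have $\delta\le2\xi/\Lambda$ and $1-\delta\le\Lambda^2/\xi^2$. If the remainders in (\ref{far}) are dropped, each mode of $y$ changes only by a phase. The propagator of $v$ from $\Lambda$ to $\xi$ is then $(\xi/\Lambda)^{N_0}G(\xi)$ for $\xi\le\Lambda$ and $(\xi/\Lambda)^{N_1}G(\xi)$ for $\xi\ge\Lambda$. The matrices $G^{\pm1}$ are uniformly bounded, because
\[
\int_0^\Lambda\Big(1+\ln\frac\Lambda\xi\Big)^2\frac{d\xi}\Lambda+\int_\Lambda^\infty\frac{\Lambda^2}{\xi^3}\,d\xi\le C\,.
\]
A solution of the full system with unit data at $X=0$ satisfies, for $1\le\xi\le\Lambda$,
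\[
|{\bf u}(\xi)|\le C(1+\ln\xi)+C\int_1^\xi\Big(1+\ln\frac\xi t\Big)\big(t^{-3/2}+\Lambda^{-1}\big)|{\bf u}(t)|\,dt\,.
\]
Gronwall's inequality for $|{\bf u}|/(1+\ln\xi)$ gives $|{\bf u}|\le C(1+\ln\xi)$, uniformly in $\Lambda$. This bound persists for $\xi\ge\Lambda$, where the propagator is bounded.

Consider the solution of the system with $\delta\equiv0$ that has the same initial data. It has limiting mode amplitudes $\alpha_\pm^0$ and a limit $v^0=\lim\xi^{-N_0}v$. These quantities are again linear coordinates, since $\xi^{-3/2}\ln^2\xi$ is integrable. Up to powers of $\ln\Lambda$, the two solutions differ by $O(\Lambda^{-1/3})$ at $\xi=\Lambda^{1/3}$, and the remainders beyond that point contribute $O(\Lambda^{-1/6})$. Consequently,
\begin{equation}
|\alpha_\pm|=|\alpha_\pm^0|+O(\Lambda^{-1/7})\,,\qquad |\zeta_+|+|\zeta_-|\ge C^{-1}\big|v^0+(\ln\Lambda)N_0v^0\big|-O(\Lambda^{-1/7})\,. \label{strong}
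\end{equation}

The functional $\alpha^0_-$ does not vanish on all symmetric solutions. If it did, so would $\alpha^0_+$, by complex conjugation. Two independent symmetric solutions would then have $\det(v^0,\tilde v^0)\ne0$, contrary to the conservation law following (\ref{yz}). By (\ref{strong}), the normalized initial data of $\Phi$ are thus within $O(\Lambda^{-1/7})$, up to a phase, of a fixed symmetric unit vector with $\alpha_-^0=0$.

There are two cases for this vector. If $N_0v^0\neq0$, then $|\zeta_+|\to\infty$ while $\alpha_+$ stays bounded. If $N_0v^0=0$, then $v^0$ is a multiple of the real vector $(1,1)$. The conservation law then gives $\alpha_+^0=0$, and so $v^0\ne0$. In this case $\alpha_+\to0$ while $|\zeta_+|$ stays away from zero. In both cases, (\ref{r}) gives $|r|\to1$. Thus (\ref{window}) holds for all large $\Lambda\notin\mathcal Z$.

\section{Oscillatory Instabilities}\label{cascade}

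Fix $\Lambda$ for which (\ref{window}) holds. We now take $\Omega\le1$ close to $1$ and
\[
\nu=\Omega+\sqrt{1-\kappa^2}\,,
\]
where $\kappa\neq0$ is small and lies in a closed subsector of $-\pi/2<\arg\kappa<0$. Then $\Re\lambda=\Im\nu>0$. On a half-line $X\ge X_0$, we compare (\ref{yz}) with the decoupled system
\begin{equation}
y'=[(\Omega+\nu)J+\Sigma]y\,,\qquad z_1'=az_2\,,\qquad az_2'=\Big(\kappa^2-\frac4{3X^2}\Big)z_1\,,\qquad a=1+\sqrt{1-\kappa^2}\,. \label{model}
\end{equation}
Its $y$-modes are $e^{\pm ik_1X}$, where $k_1=[(\Omega+\nu)^2-1]^{1/2}$ is close to $\sqrt8$ and $\Im k_1>0$. Its $z_1$-modes are $\sqrt XK_{i\tau}(\kappa X)$ and $\sqrt XI_{i\tau}(\kappa X)$, whose Wronskian is $1$.

Let $d=\min\{X,|\kappa|^{-1}\}$, and measure solutions in the pointwise norm $|y|+d^{-1/2}|z_1|+d^{1/2}|z_2|$. The standard expansions of the modified Bessel functions bound the two $z$-modes in this norm by $Ce^{\mp X\Re\kappa}$. Let $\mathcal G(X,X')$ be the Green matrix of (\ref{model}) that uses the decaying modes for $X>X'$ and the growing modes for $X<X'$. It is bounded uniformly in $X$, $X'$, $\kappa$, and $\Omega$.

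Let $\mathcal R(X)$ be the difference between the coefficient matrices of (\ref{yz}) and (\ref{model}). All of its entries are $O(X^{-2})$. By (\ref{tail}), the coefficient of $z_1$ in the equation for $z_2$ is smaller:
\[
F_2-\frac m2\sin^2\frac\Theta2-\frac n2\cos^2\frac\Theta2+\frac4{3aX^2}=O\big(X^{-3}+|\kappa|^2X^{-2}+\min\{\beta^2,X^{-2}\}\big)\,.
\]
In the weighted norm, this entry gains a factor $d$ and the others gain at most $d^{1/2}$. Therefore
\begin{equation}
|\mathcal R|\le CX^{-3/2}+C|\kappa|^{-1}\min\{\beta^2,X^{-2}\}\,,\qquad \int_{X_0}^\infty|\mathcal R|\,dX\le C\Big(X_0^{-1/2}+\frac\beta{|\kappa|}\Big)\,. \label{rem}
\end{equation}
We fix $X_0$ large and take $\beta/|\kappa|$ small. The equation
\begin{equation}
\Psi(X)=\Psi^0(X)+\int_{X_0}^\infty\mathcal G(X,X')\mathcal R(X')\Psi(X')\,dX' \label{inteq}
\end{equation}
is then solved by contraction. Taking for $\Psi^0$ the two decaying modes of (\ref{model}), we obtain two independent bounded solutions of (\ref{yz}) that are analytic in $\kappa$. They decay exponentially, because the coefficient matrix of (\ref{yz}) tends to a matrix with no purely imaginary eigenvalues. Let $\Delta$ be the determinant at $X_0$ of these two solutions and of two independent symmetric solutions with fixed initial data. Every zero of $\Delta$ gives an eigenvalue.

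Now write $\kappa=e^{-\pi l/\tau}\tilde\kappa$ with $l$ an integer, so that $\kappa^{i\tau}=(-1)^l\tilde\kappa^{i\tau}$. Consider any sequence along which $l\to\infty$ and $\beta e^{\pi l/\tau}\to0$. After multiplication by $(-1)^l$, the Bessel modes converge pointwise. The decaying one tends to
\[
\tfrac12\sqrt X\,\big[\Gamma(-i\tau)(\tilde\kappa X/2)^{i\tau}+\Gamma(i\tau)(\tilde\kappa X/2)^{-i\tau}\big]\,.
\]
Thus $\Psi^0$ and $\mathcal G$ converge boundedly and pointwise, and $\mathcal R$ converges in $L^1$ by (\ref{rem}). Subtract from (\ref{inteq}) its limit, with solution $\Psi_\infty$, multiply by $|\mathcal R|$, and integrate. The contraction bound gives $\int|\mathcal R||\Psi-\Psi_\infty|\to0$, and hence $\Psi\to\Psi_\infty$ pointwise. By Vitali's theorem, $(-1)^l\Delta$ converges locally uniformly in $\tilde\kappa$ to an analytic function $\Delta_\infty$.

The two limiting solutions solve (\ref{yz}) with $\Omega=1$ and $\nu=2$. Their components along the limits of the growing modes are integrals over $(X,\infty)$, which tend to zero. Since $\xi\sim2X$, these solutions span the plane
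\[
\alpha_-=0\,,\qquad \zeta_-=\varrho(\tilde\kappa)\,\zeta_+\,,\qquad \varrho(\tilde\kappa)=\frac{\Gamma(i\tau)}{\Gamma(-i\tau)}\Big(\frac{\tilde\kappa}4\Big)^{-2i\tau}\,.
\]
Hence $\Delta_\infty(\tilde\kappa)=0$ if and only if $\varrho(\tilde\kappa)=r$. We have $|\varrho|=e^{2\tau\arg\tilde\kappa}$, and the phase of $\varrho$ takes all values as $|\tilde\kappa|$ varies. Condition (\ref{window}) therefore says precisely that there is a root $\kappa_*$ with $-\pi/2<\arg\kappa_*<0$.

By Hurwitz's theorem, any small disc around $\kappa_*$ contains a zero of $\Delta$ once $l$ is large and $\beta e^{\pi l/\tau}$ is small. The corresponding eigenvalue is $\lambda=-i(1+\Omega)+i\kappa^2/2+O(\kappa^4)$, and different $l$ give different eigenvalues. We pass to $\bar\lambda$ and put $\lambda_*=-i\bar\kappa_*^2/2$. Together with Sec.~\ref{management}, this proves our main result.

\begin{theorem}\label{thm2}
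There are constants $\Lambda_1,\Lambda_2>0$ and a set $\mathcal Z$ with no finite accumulation point such that the following holds. Let $\gamma_0>0$, and let either $0\le\Lambda<\Lambda_1$, or $\Lambda>\Lambda_2$ and $\Lambda\notin\mathcal Z$. Then there is a number $\lambda_*$ with $\Re\lambda_*>0$, and for every $\epsilon>0$ there are $l_0$ and $c_0>0$, such that the gap soliton with $0<\Omega\le1$ has an eigenvalue $\lambda_l$ with
\[
\big|\lambda_l-i(1+\Omega)-\lambda_*e^{-2\pi l/\tau}\big|\le\epsilon\,e^{-2\pi l/\tau}\,,\qquad \tau=\sqrt{13/12}\,,
\]
for each integer $l\ge l_0$ satisfying $\sqrt{1-\Omega^2}\le c_0e^{-\pi l/\tau}$. In particular, the number of complex quartets obeys the lower bound (\ref{count}), and the algebraic soliton has infinitely many unstable eigenvalues.
\end{theorem}

For $\sigma=0$, the map $(A,B)\mapsto(\bar A,-\bar B)$ reverses the signs of $\gamma_0$ and $\Omega$. The result thus covers Kerr solitons for both signs of the nonlinearity.

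\subsection{Nonlinear instability}

We adapt the spectral-radius argument of Refs.~\cite{henry,SS} to the orbit of the soliton under translations and phase rotations. In the rotating frame, a perturbation satisfies $w_T=\mathcal Aw+O(\|w\|^2)$ in $H^1$. The operator $\mathcal A$ generates a strongly continuous group, since it is a bounded perturbation of a free Dirac generator. Suppose that it has an unstable eigenvalue. Then $e^{\mathcal A}$ has spectral radius $R>1$ and an approximate eigenvalue $\mu$ with $|\mu|=R$. Also, $\|e^{T\mathcal A}\|\le CR^{3T/2}$ for $T\ge0$.

Given a small $\epsilon>0$ and an integer $L$, choose a unit vector $\phi$ in the complexified space with $\|e^{l\mathcal A}\phi-\mu^l\phi\|\le\epsilon$ for $1\le l\le L$. The operator $e^{\mathcal A}-1$ annihilates the tangent plane of the orbit, and $|\mu-1|\ge R-1$. The distance from $\phi$ to the complexified tangent plane is therefore bounded below, independently of $\epsilon$ and $L$. After multiplying $\phi$ by $i$ if necessary, the same holds for $\Re\phi$.

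Take $w(0)=\epsilon\Re(\mu^{-L}\phi)$. The linear solution is bounded by $C\epsilon R^{T-L}$ on $[0,L]$. Duhamel's formula and a continuity argument bound the nonlinear correction by $C\epsilon^2R^{2(T-L)}$. Thus $w(L)=\epsilon\Re\phi+O(\epsilon^2)$. The orbit is a smooth embedded surface, so for fixed small $\epsilon$ the solution at time $L$ is at distance at least $\epsilon/C$ from it. On the other hand, $w(0)\to0$ as $L\to\infty$. We conclude as follows.

\begin{theorem}
Every soliton for which Theorem \ref{thm1} or Theorem \ref{thm2} gives an unstable eigenvalue is orbitally unstable in $H^1$.
\end{theorem}

\section{Conclusions}

We have given analytical proofs of the instability of gap solitons near the upper band edge, which was found numerically in Refs.~\cite{PCP,BPZ}. We also showed that the cascade of oscillatory instabilities is infinite for Kerr solitons and that it survives weak management and generic strong management. The ratio of successive growth rates tends to $e^{2\pi/\tau}\approx420$, so only the first few members of such a sequence can be expected to appear in a computation. At zero mean scattering length the inverse-square tail is exactly critical, and we proved instability through a real eigenvalue instead.

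Several questions remain open. For intermediate $\Lambda$, we proved $|r|<1$ outside $\mathcal Z$, but not the lower bound in (\ref{window}). For $\gamma_0=0$, the stability for $\Omega<0$ and the complex quartet for $\Omega>0$ reported in Ref.~\cite{PCP} still rest on numerical evidence. Finally, our theorems concern the coupled-mode system (\ref{cme}), and we have not transferred them to the time-periodic Gross-Pitaevskii equation.

\end{document}
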